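\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Ac{\mathcal{A}} \def\Dc{\mathcal{D}} \def\Fc{\mathcal{F}}
\def\Hc{\mathcal{H}} \def\Pc{\mathcal{P}} \def\Uc{\mathcal{U}}
\def\Wc{\mathcal{W}}
\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\disk{\mathbb{D}} \def\uc{\mathbb{S}}
\def\al{\alpha} \def\be{\beta} \def\ga{\gamma} \def\eps{\varepsilon}
\def\la{\lambda} \def\om{\omega} \def\si{\sigma}
\def\ol{\overline} \def\sm{\setminus}
\def\le{\leqslant} \def\ge{\geqslant}
\def\bd{\mathrm{Bd}} \def\thu{\mathrm{TH}} \def\phd{\mathrm{PHD}}

\begin{document}
\title[Holes in slices of the Principal Hyperbolic Domain]
{Holes in slices of the closed cubic Principal Hyperbolic Domain:
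a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 37F45; Secondary 37F10, 37F20, 37F50}
\keywords{Complex dynamics; Julia set; external rays; holomorphic motions}

\begin{abstract}
Let $\Fc_\la$ be the family $\la z+bz^2+z^3$ with fixed $|\la|\le 1$, and
let $\Pc_\la$ be its part lying in the closure of the cubic Principal
Hyperbolic Domain. Blokh, Oversteegen, Ptacek and Timorin proved that a
bounded component of $\Fc_\la\sm\Pc_\la$ consists of stable maps without
repelling periodic cutpoints or nonzero neutral periodic points, and that
it is of Siegel capture type or of queer type. We give a short proof that
relies only on classical theorems. It shows directly that the component is
always of queer type, and it includes the construction of an invariant line
field.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with cubic polynomials that have a non-repelling fixed
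point. As usual, $J(f)$ and $K(f)$ stand for the Julia set and the filled
Julia set of $f$. A quadratic polynomial with a non-repelling fixed point
lies in the filled Main Cardioid, so it is a limit of hyperbolic polynomials
whose Julia sets are Jordan curves. In degree three this is no longer true,
and one would like to know which polynomials are such limits.

Write $[f]$ for the affine conjugacy class of $f$. The \emph{Principal
Hyperbolic Domain} $\phd_3$ is formed by the classes of hyperbolic cubic
polynomials whose Julia set is a Jordan curve. These are exactly the cubic
polynomials with all critical points in the immediate basin of one
attracting fixed point. We work in the family $\Fc$ of maps
$$
f_{\la,b}(z)=\la z+bz^2+z^3,\qquad (\la,b)\in\C^2,
$$
and in its slices $\Fc_\la=\{f_{\la,b}: b\in\C\}$. Put
$$
\Hc=\{f\in\Fc: [f]\in\phd_3\},\qquad
\Pc_\la=\{f\in\Fc_\la: [f]\in\ol{\phd}_3\}.
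$$
The map $f\mapsto[f]$ is open, so $\Pc_\la=\ol\Hc\cap\Fc_\la$. Note that
the attracting fixed point of a map in $\Hc$ need not be $0$. Our subject is
the bounded components of $\Fc_\la\sm\Pc_\la$. They are the components of
$\thu(\Pc_\la)\sm\Pc_\la$, where $\thu$ denotes the topological hull.

A map $f\in\Fc_\la$ is \emph{stable} if the Julia set moves holomorphically
and equivariantly over a neighborhood of $f$ in $\Fc_\la$. Let $\Ac$ be the
set of $g\in\Fc$ with $|g'(0)|<1$. For $g\in\Ac$, let $A(g)$ be the
immediate basin of $0$. Maps $f\in\Fc_\la\sm\Pc_\la$ with $|\la|\le1$ are
called \emph{potentially renormalizable}. Exactly one critical point of such
a map falls into $A(g)$ under all small perturbations $g\in\Ac$
(Lemma~\ref{l:princ}). This is the \emph{principal} critical point
$\om_1(f)$; the other one is $\om_2(f)$.

\begin{dfn}[\cite{bopt}]
Let $\Wc$ be a bounded component of $\Fc_\la\sm\Pc_\la$, $|\la|\le1$. It has
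\emph{Siegel capture} type if each $f\in\Wc$ has a Siegel disk around $0$
and is two-to-one on some Fatou domain eventually mapped onto this disk. It
has \emph{queer} type if $\om_2(f)\in J(f)$ for each $f\in\Wc$.
\end{dfn}

\begin{thm}[Blokh, Oversteegen, Ptacek, Timorin \cite{bopt}]\label{t:bopt}
All maps in such a component $\Wc$ are stable, have no repelling periodic
cutpoints, and have no neutral periodic points other than $0$. The
component has Siegel capture type or queer type. In the second case the
Julia sets have positive Lebesgue measure and carry invariant line fields.
\end{thm}

The proof in \cite{bopt} divides components into five types and excludes
three of them. It uses the theorem of \cite{bopt14} that the extended
closure of $\phd_3$ lies in the Main Cubioid, a theorem on periodic
cutpoints of dendrite maps \cite{bfmot}, a finiteness property of invariant
laminations, and Zakeri's theorem on queer components of Siegel slices
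\cite{Z}. Later, Blokh, Ch\'eritat, Oversteegen and Timorin
\cite[Theorem C]{bcot} excluded Siegel captures. Their argument builds on
\cite{bopt} and on the theory of invariant quadratic gaps, and is stated for
the closure of $\Hc\cap\Ac$. We use none of these results, and we prove the
following statement, which contains Theorem~\ref{t:bopt}.

\begin{mthm}
Let $|\la|\le1$, and let $f$ belong to a bounded component $\Wc$ of
$\Fc_\la\sm\Pc_\la$. Then $f$ is stable, $J(f)$ is connected, all periodic
points of $f$ other than $0$ are repelling, and no repelling periodic point
is a cutpoint. Moreover, $\om_2(f)\in J(f)$, so that $\Wc$ has queer type,
and $J(f)$ has positive Lebesgue measure and carries an invariant line
field.
\end{mthm}

What is new is the proof, which has three steps.

\emph{From the boundary to the interior.} Landing points of periodic rays
are bounded holomorphic functions on $\Wc$. By the boundary uniqueness
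theorem, a repelling periodic cutpoint would survive at almost every point
of $\bd(\Wc)$, which is impossible. Unlike \cite{bopt14}, we do not need to
know how rays landing at a parabolic point behave under perturbation.

\emph{Counting.} If $\om_2(f)\notin J(f)$, then shrinking the multiplier at
$0$ makes $f$ hyperbolic. For suitable $n$, the $n$-th iterate of the new
map has $3^n-1$ fixed rays, and they reach all of its $3^n-1$ repelling
fixed points. So no two of them land together, and this forces the new map
into $\Hc$. One count disposes of attracting, parabolic and Siegel captures
of $\om_2$.

\emph{The line field.} Quadratic attracting basins with equal multipliers
are conformally conjugate. Limits of these conjugacies give the required
motion of the Fatou set, and Siegel disks need no separate treatment.

Several ingredients are borrowed, and we reprove them to keep the paper
self-contained. Lemma~\ref{l:princ} and the stability argument in
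Lemma~\ref{l:stable} come from \cite{bopt16,bopt}. Lemma~\ref{l:closure}
and the plan of passing to $\bd(\Wc)$ come from \cite{bopt14}. Perturbing a
capture to a hyperbolic map with a periodic cutpoint is the strategy of
\cite{bopt,bcot}. The parabolic case of Lemma~\ref{l:pert} is a variant of
\cite[Section 3]{bopt}, and statements like its Siegel case go back to
Yoccoz \cite{Yoc}. Comparing fixed rays with fixed points is an idea of
Goldberg and Milnor \cite{GM}. Lemma~\ref{l:closing} is Anosov's closing
argument; for much more general ways of finding periodic cutpoints, see
\cite{RY,CGZ}. Obtaining a line field from a motion that is conformal on the
Fatou set is standard \cite{MSS,Z}.

\medskip

{\footnotesize \emph{Notation and Preliminaries:} $\disk$ is the unit disk,
$\uc$ is its boundary, $f^{\circ n}$ is the $n$-th iterate of $f$, and
$\si$ is the tripling map of $\R/\Z$. Attracting includes superattracting.
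For $|\la|\le1$, the set $K(f_{\la,b})$ lies in the disk $|z|\le|b|+2$. The
set $\{(g,z): g\in\Ac,\ z\in A(g)\}$ is open. We freely use the local
theory of fixed points, Sullivan's theorem and the classification of Fatou
domains \cite{M}. We also need the following classical results; in
(F1)--(F3), polynomials are monic and have connected Julia sets.

\begin{enumerate}
\item[(F1)] An external ray fixed by $f^{\circ n}$ lands at a fixed point
$x$ of $f^{\circ n}$ that is repelling or satisfies $(f^{\circ n})'(x)=1$.
At least one ray lands at each repelling periodic point, and all such rays
are periodic. There are two or more of them exactly when the point is a
cutpoint of $K(f)$, equivalently, of $J(f)$. See \cite[\S18]{M} and
\cite[Chapter 6]{Mc}.

\item[(F2)] If a periodic ray of $f$ lands at a repelling point $x$, then,
for $g$ near $f$, the ray of $g$ with the same argument lands at the
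continuation of $x$ \cite[Lemma B.1]{GM}.

\item[(F3)] (Pommerenke--Levin--Yoccoz inequality \cite{Hu}.) If a fixed
ray of a degree $d$ polynomial lands at a repelling fixed point of
multiplier $\rho$, then $|L|^2\le2\log d\cdot\log|\rho|$ for some logarithm
$L$ of $\rho$.

\item[(F4)] (Fatou--Shishikura inequality \cite{Sh}.) A cubic polynomial
has at most two non-repelling cycles in $\C$.

\item[(F5)] If the iterates of each critical point form a normal family of
functions of the parameter, then the maps are stable, the number of
attracting cycles is locally constant, and neutral periodic points continue
locally, holomorphically, as neutral periodic points
\cite[Theorem 4.2]{Mc}. A holomorphic motion of a dense subset of $\C$ over
a disk extends to a motion of $\C$ by quasiconformal homeomorphisms (the
$\la$-lemma \cite{MSS}).

\item[(F6)] (Fatou, F. and M. Riesz \cite[Chapters 11 and 17]{Ru}.) A
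bounded holomorphic function $u$ on $\disk$ has radial limits almost
everywhere and is their Poisson integral. If $u\not\equiv0$, almost all
these limits are nonzero. The Poisson integral of $v\in L^\infty(\uc)$ has
radial limits $v$ almost everywhere.
\end{enumerate}
}

\section{Basins of potentially renormalizable polynomials}

We begin by labeling the critical points.

\begin{lem}[\cite{bopt16}]\label{l:princ}
A potentially renormalizable map $f$ is the center of a ball
$\Uc\subset\Fc\sm\Hc$ on which the critical points are given by holomorphic
functions $\om_1$, $\om_2$ such that $\om_1(g)\in A(g)$ and
$\om_2(g)\notin A(g)$ for all $g\in\Uc\cap\Ac$.
\end{lem}

\begin{proof}
If $f=f_{\la,b}$ had a double critical point, that is, if $b^2=3\la$, then
so would the maps $f_{t^2\la,tb}\in\Ac$ with $0<t<1$. They would lie in
$\Hc$, although $f\notin\ol\Hc$. Thus the critical points are distinct and
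holomorphic on a small ball $\Uc\subset\Fc\sm\Hc$. The two sets
$\{g\in\Uc\cap\Ac:\om_i(g)\in A(g)\}$ are open, disjoint, and cover the
nonempty convex set $\Uc\cap\Ac$. Hence one of them is all of $\Uc\cap\Ac$.
\end{proof}

For $|\mu|<1$, set $B_\mu(w)=w(w+\mu)/(1+\ol\mu w)$.

\begin{lem}\label{l:model}
Let $|\mu|<1$, and let $\Dc\subset\Fc_\mu\sm\Hc$ be an open disk. There are
conformal isomorphisms $\psi_g:\disk\to A(g)$, $g\in\Dc$, such that
$\psi_g\circ B_\mu=g\circ\psi_g$ and $\psi_g(w)$ is holomorphic in $(g,w)$.
\end{lem}

\begin{proof}
The domain $A(g)$ is simply connected and contains just one critical point
$\om_1(g)$, which is simple. A Riemann map fixing $0$ therefore conjugates
$g|_{A(g)}$ to a quadratic Blaschke product with multiplier $\mu$ at $0$.
Exactly one rotation conjugates this product to $B_\mu$. This defines
$\psi_g$.

The maps $\psi_g$ are locally uniformly bounded in $g$, so it is enough to
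see that their Taylor coefficients at $0$ are holomorphic in $g$. For
$\mu=0$ this holds because $\psi_g$ is the inverse of the B\"ottcher
coordinate at $0$. For $\mu\ne0$, let $\kappa_g$ and $\kappa$ be the Koenigs
functions of $g$ and $B_\mu$, with derivative $1$ at $0$. Then
$\kappa_g\circ\psi_g=\psi_g'(0)\,\kappa$. The only critical point
$c\in\disk$ of $B_\mu$ satisfies $\kappa(c)\ne0$ by \cite[Lemma 8.5]{M}.
Thus $\psi_g'(0)=\kappa_g(\om_1(g))/\kappa(c)$ is holomorphic in $g$, and so
is the germ $\psi_g=\kappa_g^{-1}\circ(\psi_g'(0)\,\kappa)$.
\end{proof}

The next corollary is needed only for $\la=1$. In that slice, a map in
$\Pc_\la$ can have an attracting fixed point different from $0$.

\begin{cor}\label{c:one}
If a cubic polynomial $f$ has an attracting fixed point and a fixed point of
multiplier $1$, then $[f]\in\ol{\phd}_3$.
\end{cor}

\begin{proof}
We may assume that $f=f_{\mu,b_0}$ with $|\mu|<1$. The nonzero fixed points
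of $f_{\mu,b}$ are the solutions of
\begin{equation}\label{e:fix}
(2z+b)^2=b^2-4(\mu-1).
\end{equation}
They coincide for $b=b_0$, so the right-hand side has a zero at $b_0$. This
zero is simple because $\mu\ne1$.

If $f\notin\Pc_\mu$, apply Lemma~\ref{l:model} to a small disk $\Dc$ around
$f$. The map $B_\mu$ fixes $\zeta=(1-\mu)/(1-\ol\mu)\in\uc$, and
$B_\mu'(\zeta)>0$. Hence the hyperbolic distance from $r\zeta$ to
$B_\mu(r\zeta)$ stays bounded as $r\uparrow1$. By Montel's theorem,
$\psi_g(r\zeta)$ converges along some sequence $r\uparrow1$ to a holomorphic
function $x(g)\in\bd(A(g))$. The points $\psi_g(r\zeta)$ and
$g(\psi_g(r\zeta))$ stay at bounded hyperbolic distance in $A(g)$, so they
have the same limit. Thus $x(g)$ is a nonzero fixed point of $g$. By
\eqref{e:fix}, a function with a simple zero has a holomorphic square root,
which is absurd.
\end{proof}

\section{Neutral dynamics}

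Let $f=f_{\la,b}$ with $|\la|\le1$. Define $\Omega(f)$ as the immediate
basin of $0$ if $0$ is attracting or parabolic (in the latter case, the
union of all periodic parabolic domains at $0$). Let $\Omega(f)$ be the
Siegel disk around $0$ if $0$ is a Siegel point, and the empty set if $0$ is
a Cremer point. Put
$$
f_\eps=f_{e^{-\eps}\la,\,b}.
$$

\begin{lem}\label{l:pert}
Every compact set $Z\subset\Omega(f)$ lies in $A(f_\eps)$ for all
sufficiently small $\eps>0$.
\end{lem}

\begin{proof}
For $|\la|<1$ this holds since $z\in A(g)$ is an open condition. Let
$|\la|=1$, and express the maps in a local coordinate $w$ centered at $0$.
The ratio $f_\eps(w)/f(w)$ equals $1$ for $\eps=0$ and $e^{-\eps}$ for
$w=0$. Therefore
\begin{equation}\label{e:u}
f_\eps(w)=f(w)e^{-\eps u(\eps,w)},\quad\text{where $u$ is holomorphic and }
u(\eps,0)=1.
\end{equation}

\emph{Siegel case.} Let $w$ be the linearizing coordinate, and let
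$S=\{|w|\le r\}$ be a compact subdisk of $\Omega(f)$ containing $Z$. Then
\eqref{e:u} holds near $S$ for small $\eps$. For fixed $N$ we get, uniformly
on $S$,
$$
f_\eps^{\circ N}(w)=\la^Nw\,
\exp\Bigl(-\eps\sum_{k=0}^{N-1}u(0,\la^kw)+O(\eps^2)\Bigr).
$$
Since $\la$ is not a root of unity, the sum divided by $N$ tends to
$u(0,0)=1$ uniformly on $S$. Fix $N$ for which the real part of the sum is
at least $2$. For small $\eps>0$ we obtain
$|f_\eps^{\circ N}(w)|\le e^{-\eps}|w|$ on $S$. Hence $S\subset A(f_\eps)$.

\emph{Parabolic case.} Choose $w$ so that $f$ has the normal form
$f(w)=\la w(1-w^m+O(w^{m+1}))$, where $\la^m=1$. Put $r=|w|$,
$\theta=\arg w^m\in(-\pi,\pi]$ and $s=\eps+r^m$. By \eqref{e:u},
$$
f_\eps(w)=\la w\exp\bigl(-\eps-w^m+O(rs)\bigr).
$$
Thus the values of $r$ and $\theta$ at the point $f_\eps(w)$ are
$$
r'=r\exp\bigl(-\eps-r^m\cos\theta+O(rs)\bigr),\qquad
\theta'=\theta-mr^m\sin\theta+O(rs).
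$$
It follows that, for some constant $M$,
$$
r'\le r-rs/3,\qquad |\theta'|\le|\theta|+Mrs
$$
whenever $|\theta|<1$ and both $r$ and $\eps\ge0$ are small. Fix a large
$C\ge3M$ and set
$$
S=\{w\ne0:\ |\theta|+Cr<1\}.
$$
For all small $\eps\ge0$, the open set $S$ is forward invariant under
$f_\eps$, and all orbits in it tend to $0$. As $S\cup\{0\}$ is connected,
$S\subset A(f_\eps)$ for small $\eps>0$.

Every $f$-orbit in $\Omega(f)$ approaches $0$ with $\theta\to0$, hence
enters $S$. In particular, every component of $\Omega(f)$ meets $S$.
Enlarging $Z$, we may assume that it is a finite union of continua meeting
$S$. By compactness, $f^{\circ k}(Z)\subset S$ for some $k$, and then
$f_\eps^{\circ k}(Z)\subset S$ for small $\eps>0$. Each of the continua is
thus attracted to $0$ under $f_\eps$ and meets $A(f_\eps)$, so it lies in
$A(f_\eps)$.
\end{proof}

\section{Every bounded component of $\Fc_\la\sm\Pc_\la$ has queer type}

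Fix $|\la|\le1$ and a bounded component $\Wc$ of $\Fc_\la\sm\Pc_\la$. Then
$\bd(\Wc)\subset\Pc_\la$. Maps in $\Pc_\la$ have connected Julia sets, since
this is a closed condition. We need two more of their properties.

\begin{lem}[cf.\ \cite{bopt14}]\label{l:closure}
Let $h\in\Pc_\la$.
\begin{enumerate}
\item No two periodic rays of $h$ land at the same repelling point.
\item Let $x\ne0$ be a fixed point of $h^{\circ n}$ with multiplier $\rho$.
If $|\rho|\le1$ and $\rho\ne1$, then $h(x)=x$ and $\la=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $g_k\in\Hc$ tending to $h$. Exactly one ray lands at each point of
the Jordan curve $J(g_k)$, so (1) follows from (F2).

For (2), let $x_k\to x$ be fixed points of $g_k^{\circ n}$, with multipliers
$\rho_k\to\rho$. If $x_k$ is repelling, then its only ray is fixed by
$g_k^{\circ n}$. If this happened for infinitely many $k$, we would have
$|\rho|=1$, and (F3) would give $\rho=1$. So, for large $k$, the point $x_k$
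is the attracting fixed point of $g_k$, whence $h(x)=x$. Since $x_k\ne0$,
the point $0$ is repelling for $g_k$, and (F3) gives $\la=1$ in the same
way.
\end{proof}

\begin{lem}\label{l:stable}
Every $f\in\Wc$ is stable, has connected Julia set, and has no neutral
periodic points other than $0$.
\end{lem}

\begin{proof}
Critical orbits are uniformly bounded on $\bd(\Wc)$. By the maximum
principle, the functions $g\mapsto g^{\circ n}(\om_i(g))$ are uniformly
bounded on $\Wc$. Thus $J(f)$ is connected, and (F5) applies.

By (F5), a nonzero neutral point of period $n$ and multiplier $\rho$ would
persist near $f$, with constant multiplier. The set of $b$ for which the
system
$$
f_{\la,b}^{\circ n}(z)=z,\qquad (f_{\la,b}^{\circ n})'(z)=\rho,\qquad z\ne0
$$
has a solution would then be an infinite constructible subset of $\C$, hence
cofinite. On the other hand, $f_{\la,b}$ has a nonzero attracting fixed
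point for a nonempty open set of $b$. Indeed, any $z\ne0$ is fixed for
$b=(1-\la-z^2)/z$, with multiplier $2-\la+z^2$. So some $f_{\la,b}$ would
have three non-repelling cycles, contrary to (F4).
\end{proof}

We now carry Lemma~\ref{l:closure} from $\bd(\Wc)$ into $\Wc$.

\begin{lem}\label{l:inside}
Every nonzero periodic point of $f\in\Wc$ is repelling and is the landing
point of exactly one ray.
\end{lem}

\begin{proof}
Let $t\mapsto h_t$ be a universal covering $\disk\to\Wc$ with $h_0=f$. By
(F6), the radial limit $h_\zeta$ exists for almost every $\zeta\in\uc$. It
lies in $\bd(\Wc)$, since a path converging in $\Wc$ lifts to a path
converging in $\disk$.

Suppose that $f$ has a nonzero attracting point of period $n$. By (F5), the
attracting periodic points form a finite unbranched covering of $\Wc$. So
our point continues to a bounded holomorphic function $x(t)$ on $\disk$,
with multiplier $|\rho(t)|<1$. By (F6), the radial limits satisfy
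$x(\zeta)\ne0$ and $\rho(\zeta)\ne1$ almost everywhere.
Lemma~\ref{l:closure}(2) shows that $\la=1$ and that
$h_\zeta(x(\zeta))=x(\zeta)$ almost everywhere. Hence $h_t(x(t))\equiv x(t)$.
Now Corollary~\ref{c:one} gives $f\in\Pc_\la$, a contradiction. In view of
Lemma~\ref{l:stable}, all nonzero periodic points are repelling.

Suppose that two rays of $f$, with arguments $\al\ne\be$, land at one such
point. By (F1), they are fixed by some $f^{\circ n}$. For $g\in\ol\Wc$, let
$\Phi_g:\C\sm K(g)\to\C\sm\ol\disk$ be the B\"ottcher map tangent to the
identity at infinity, and let $\ga_g(\al)$ be the landing point of the ray
of argument $\al$. The functions
$$
u_r(g)=\Phi_g^{-1}(re^{2\pi i\al}),\qquad 1<r\le2,
$$
are uniformly bounded, continuous on $\ol\Wc$, and holomorphic on $\Wc$.
Thus $u_r(h_t)$ is the Poisson integral of $u_r(h_\zeta)$. As
$r\downarrow1$, we have $u_r(g)\to\ga_g(\al)$ for every $g\in\ol\Wc$. By
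dominated convergence, $y(t)=\ga_{h_t}(\al)$ is a bounded holomorphic
function and is the Poisson integral of $\ga_{h_\zeta}(\al)$. So its radial
limits are $\ga_{h_\zeta}(\al)$ almost everywhere. The same applies to
$\be$.

By (F2), we have $\ga_{h_t}(\al)=\ga_{h_t}(\be)$ for small $t$, hence for
all $t$. Therefore $\ga_{h_\zeta}(\al)=\ga_{h_\zeta}(\be)$ almost
everywhere. The bounded holomorphic function $(h_t^{\circ n})'(y(t))-1$ does
not vanish at $t=0$, so almost all of its radial limits are nonzero. By
(F1), the common landing point is repelling for almost every $\zeta$. This
contradicts Lemma~\ref{l:closure}(1).
\end{proof}

To locate $\om_2(f)$, we need a simple property of hyperbolic maps.

\begin{lem}\label{l:closing}
If $g\in\Fc\sm\Hc$ is hyperbolic and $J(g)$ is connected, then two distinct
periodic rays of $g$ land at the same point.
\end{lem}

\begin{proof}
By hyperbolicity \cite[\S19]{M}, the landing map $\ga:\R/\Z\to J(g)$ is a
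continuous surjection with $\ga\circ\si=g\circ\ga$, and there is $\delta>0$
such that two orbits in $J(g)$ that always stay $\delta$-close coincide.
Since $J(g)$ is not a Jordan curve, $\ga(s_1)=\ga(s_2)$ for some
$s_1\ne s_2$. There are no critical points in $J(g)$, so
$\si^{\circ k}(s_1)\ne\si^{\circ k}(s_2)$ for all $k$. As $\si$ triples
distances below $1/6$, these two points are at least $1/6$ apart for
infinitely many $k$.

Let $\eta>0$ be small. By compactness, after replacing $(s_1,s_2)$ with one
of its images, we may assume that $s_1$, $s_2$ are at least $1/6$ apart and
that, for some $n\ge1$,
$$
3^ns_i\equiv s_i+e_i\pmod 1,\qquad |e_i|<\eta,\qquad i=1,2.
$$
The angle $\al_i=s_i-e_i/(3^n-1)$ is fixed by $\si^{\circ n}$, and
$\si^{\circ k}(\al_i)$ is $\eta$-close to $\si^{\circ k}(s_i)$ for
$0\le k<n$. If $\eta$ is small enough, then $\al_1\ne\al_2$ and, by uniform
continuity of $\ga$, the orbits of $\ga(\al_1)$ and $\ga(\al_2)$ are
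$\delta$-close for $0\le k<n$. By periodicity they are always
$\delta$-close, so $\ga(\al_1)=\ga(\al_2)$.
\end{proof}

\begin{thm}\label{t:queer}
For every $f\in\Wc$, we have $\om_2(f)\in J(f)$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:inside} and Sullivan's theorem, every interior point of
$K(f)$ is eventually mapped into $\Omega(f)$. Suppose that $\om_2(f)$ is
such a point. By Lemmas~\ref{l:princ} and~\ref{l:pert}, there is $\eps_0>0$
such that, for $0<\eps\le\eps_0$, both critical points of $f_\eps$ are
attracted to $0$, and $f_\eps\notin\Hc$. These maps are hyperbolic, their
Julia sets are connected, and all their nonzero periodic points are
repelling. As $\eps$ runs through $(0,\eps_0]$, the periodic points move
continuously without collisions and, by (F2), keep their rays.

Let $q$ be the order of $\la$ if $\la$ is a root of unity, and let $q=1$
otherwise. By Lemma~\ref{l:closing} and (F1), there is a multiple $n$ of $q$
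such that the following holds for $\eps=\eps_0$, hence for all
$\eps\in(0,\eps_0]$:
\begin{enumerate}
\item[(a)] two distinct rays fixed by $f_\eps^{\circ n}$ land together;
\item[(b)] a ray fixed by $f_\eps^{\circ n}$ lands at each nonzero fixed
point of $f_\eps^{\circ q}$.
\end{enumerate}

We claim that, for small $\eps$, a ray fixed by $f_\eps^{\circ n}$ lands at
each nonzero fixed point $y$ of $f_\eps^{\circ n}$. Such a point is close to
a fixed point $x$ of $f^{\circ n}$. If $x\ne0$, then, by
Lemma~\ref{l:inside}, the point $x$ is repelling and its only ray is fixed
by $f^{\circ n}$, so the claim follows from (F2). Suppose that $x=0$. By the
choice of $q$, the polynomials $f^{\circ q}(z)-z$ and $f^{\circ n}(z)-z$
vanish at $0$ to the same order. Hence $f_\eps^{\circ q}$ and
$f_\eps^{\circ n}$ have equally many fixed points near $0$, all of them
simple. So $y$ is fixed by $f_\eps^{\circ q}$, and the claim follows from
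(b).

The map $f_\eps^{\circ n}$ has exactly $3^n-1$ fixed rays and exactly
$3^n-1$ nonzero fixed points. By the claim, the rays land at distinct
points. This contradicts (a).
\end{proof}

The same perturbation produces the line field.

\begin{thm}\label{t:line}
For every $f\in\Wc$, the set $J(f)$ has positive Lebesgue measure and
carries an invariant line field.
\end{thm}

\begin{proof}
Let $\Dc\subset\Wc$ be a disk around $f$, compactly contained in the ball
$\Uc$ of Lemma~\ref{l:princ}. Write $\Omega=\Omega(f)$; this set may be
empty. We construct quasiconformal conjugacies $H_g$ from $f$ to the maps
$g\in\Dc$ that are conformal off $J(f)$.

We first define $H_g$ on $\Omega$. For small $\eps>0$, Lemma~\ref{l:model}
gives conformal conjugacies
$$
H^\eps_g=\psi_{g_\eps}\circ\psi_{f_\eps}^{-1}:A(f_\eps)\to A(g_\eps),
\qquad g\in\Dc.
$$
They are uniformly bounded, holomorphic in $(g,z)$, and take
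$\om_1(f_\eps)$ to $\om_1(g_\eps)$. By Lemma~\ref{l:pert} and Montel's
theorem, along some sequence $\eps\to0$ they converge locally uniformly on
$\Dc\times\Omega$. The limit $H_g(z)$ is holomorphic, $H_f$ is the identity,
and $H_g\circ f=g\circ H_g$. For $z,z'\in\Omega$ and $k\ge0$, consider the
following functions of $g\in\Dc$:
\begin{equation}\label{e:hur}
H_g(z)-H_g(z'),\qquad H_g(z)-g^{\circ k}(\om_1(g)).
\end{equation}
Each is a limit of functions of the form $H^\eps_g(z)-H^\eps_g(z_\eps)$,
which vanish either everywhere or nowhere on $\Dc$. By Hurwitz's theorem,
the functions \eqref{e:hur} also vanish everywhere or nowhere. In
particular, $H_g$ is injective. The set $H_g(\Omega)$ is open, bounded and
forward invariant, so it lies in the interior of $K(g)$. By
Theorem~\ref{t:queer}, it misses the orbit of $\om_2(g)$.

Next, let $Y$ be the interior of $K(f)$ with the countable grand orbit of
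$\om_1(f)$ removed. Given $y\in Y$, choose $n$ with
$z=f^{\circ n}(y)\in\Omega$. By the above, $H_g(z)$ is not a critical value
of $g^{\circ n}$ for any $g\in\Dc$. Its $3^n$ preimages under $g^{\circ n}$
are therefore holomorphic functions on $\Dc$ that never meet. Let $H_g(y)$
be the one that equals $y$ at $g=f$. This does not depend on $n$ and defines
an equivariant holomorphic motion of $Y$ inside $K(g)$.

Finally, put $H_g=\Phi_g^{-1}\circ\Phi_f$ on $\C\sm K(f)$. We now have a
holomorphic motion of a dense subset of $\C$. By the $\la$-lemma, each $H_g$
extends to a quasiconformal homeomorphism of $\C$. By continuity, it
conjugates $f$ to $g$ and agrees with the original $H_g$ on $\Omega$. The
identity $g^{\circ n}\circ H_g=H_g\circ f^{\circ n}$ shows that it is
holomorphic on all preimages of $\Omega$, hence on $\C\sm J(f)$.

Only finitely many $g\in\Dc$ are affinely conjugate to $f$. For any other
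$g$, the Beltrami coefficient $\nu$ of $H_g$ is nonzero on a set of positive
measure. It is $f$-invariant and vanishes off $J(f)$. Thus $J(f)$ has
positive measure, and $\nu/|\nu|$, on the set where $\nu\ne0$, is an
invariant line field.
\end{proof}

By (F1), Lemma~\ref{l:inside} excludes repelling periodic cutpoints.
Together with Lemma~\ref{l:stable} and Theorems~\ref{t:queer}
and~\ref{t:line}, it proves the Main Theorem.

\begin{rem}
A Siegel disk $\Omega(f)$ cannot capture $\om_1(f)$ either, so Siegel
capture type never occurs, in agreement with \cite{bcot}. Indeed, suppose
that $f^{\circ k}(\om_1(f))\in\Omega(f)$. Let $\mu=e^{-\eps}\la$, and let
$c\in\disk$ be the critical point of $B_\mu$. By Lemma~\ref{l:pert}, the
hyperbolic distance in $A(f_\eps)$ from $0$ to
$f_\eps^{\circ k}(\om_1(f_\eps))$ is bounded as $\eps\to0$. So
$|B_\mu^{\circ k}(c)|$ stays away from $1$. However, $|\mu|=2|c|/(1+|c|^2)$,
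which gives $|c|\to1$ and $|c||w|\le|B_\mu(w)|\le|w|$ for $|w|\le|c|$. Hence
$|B_\mu^{\circ k}(c)|\ge|c|^{k+1}\to1$, a contradiction.
\end{rem}

\end{document}
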